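\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}\newcommand{\kk}{\mathfrak k}\newcommand{\so}{\mathfrak{so}}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\bl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\im}{im}

\title{Holonomy and Projective Equivalence\\ in Arbitrary Dimension and Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure theorem is proved for metrics of any signature and any dimension $n\ge3$ whose
holonomy algebra is not the full orthogonal algebra and which share their unparameterised
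geodesics with a metric having a different Levi-Civita connection. For Lorentz and positive
definite signature it leads to the exact list of the holonomy algebras that occur. In every
signature it is shown that such a metric cannot exist on a closed manifold, and that it is
flat if it is geodesically complete.

\medskip\noindent\emph{Key words:} projective structure; holonomy; geodesic equivalence;
parallel null distributions

\noindent\emph{Mathematics Subject Classification:} 53C29; 53C22; 53C50
\end{abstract}

\section{Introduction}

Two metrics are \emph{projectively related} if they have the same unparameterised geodesics,
and \emph{non-trivially} so if their Levi-Civita connections differ. Hall and Lonie \cite{HL1}
found that, for a 4-dimensional Lorentz metric, holonomy largely decides whether a non-trivial
relation is possible. Assuming that the curvature vanishes on no open set, they ruled it out
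for the holonomy types $R_2$, $R_3$, $R_4$, $R_6$, $R_7$, $R_8$, $R_{12}$, described it for
$R_{10}$, $R_{11}$, $R_{13}$, and gave examples for $R_9$ and $R_{14}$. The last two types were
completed in \cite{HL2}, and the other 4-dimensional signatures were studied in \cite{HW,WH}.
These papers proceed type by type.

In higher dimensions, the local normal forms of projectively related pairs are known near
generic points \cite{BM}, and many special classes of metrics have been treated \cite{Mik}.
The general results closest to the present ones assume that the degree of mobility, that is,
the dimension of the solution space of \eqref{sin} below, is at least three
\cite{KM,MM,FM}. They apply to holonomy groups which fix a symmetric tensor other than the
metric, but a proper holonomy group need not fix one.

Here all proper holonomy algebras are treated together. Sections~\ref{s2}--\ref{s4} contain the
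notation, an algebraic lemma which replaces the use of tables, and the basic equations. There
are then three main results, each for all $n\ge3$ and with no assumption of analyticity or of
non-vanishing curvature.
\begin{itemize}
\item Section~\ref{s5} shows that, in any signature, a projective relation has one of just two
forms (Theorem~\ref{structure}).
\item Section~\ref{s6} determines exactly which Lorentz and Riemannian holonomy algebras permit
a non-trivial relation (Theorem~\ref{list}). The rigid types of \cite{HL1} are the case $n=4$.
\item Section~\ref{s7} proves that, in any signature, a non-trivial relation forces the full
holonomy algebra if the manifold is closed, or if it is complete and not flat
(Theorem~\ref{global}). Nothing is assumed about the second metric.
\end{itemize}
Section~\ref{s8} is a short summary.

\section{Notation and preliminary remarks}\label{s2}

Let $M$ be a connected smooth manifold of dimension $n\ge3$ with a smooth metric $g$ of any
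signature, Levi-Civita connection $\nabla$ and curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. \emph{Complete} means geodesically complete.
\emph{Closed} means compact without boundary; it does not imply complete. A vector field $\xi$
is \emph{concurrent} if $\nabla\xi=\Id$. With $X^\flat=g(X,\cdot)$, put
\[
X\wedge Y=X\otimes Y^\flat-Y\otimes X^\flat,\qquad X\odot Y=X\otimes Y^\flat+Y\otimes X^\flat .
\]
The endomorphisms $X\wedge Y$ span the algebra $\so(g)$ of skew-adjoint endomorphisms of a
tangent space $V$. For $\omega\in\so(g)$ and self-adjoint $S$,
\begin{equation}\label{alg}
\tr\big(\omega\,(X\wedge Y)\big)=2g(\omega X,Y),\qquad [S,X\wedge Y]=SX\odot Y-X\odot SY .
\end{equation}
Orthogonality in $\so(g)$ refers to the non-degenerate form $\tr(\omega\omega')$. The curvature
map $R(X\wedge Y)=R(X,Y)$ is self-adjoint for this form. The adjugate of an endomorphism is
written $\adj$, and tensors are extended complex linearly when necessary.

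\section{Holonomy theory}\label{s3}

Let $\h\subset\so(g)$ be the holonomy algebra at a point, and define
\[
K=\{x\in V:\ x\wedge V\subset\h\}=\bigcap_{\omega\in\h^\perp}\ker\omega .
\]
The two descriptions agree by \eqref{alg}. Parallel transport preserves holonomy algebras, so
$K$ is a parallel distribution on $M$, possibly zero.

\begin{lemma}\label{key}
Suppose that $\h\ne\so(g)$.
\begin{enumerate}[$(i)$]
\item $K$ is totally null, and so $\dim K^\perp\ge2$.
\item A parallel section of $K$ is zero, and a parallel section of $TM/K$ lies in $K^\perp/K$.
A parallel homomorphism from $K$ to the quotient of $TM/K$ by a parallel subbundle is zero.
\item If $S$ is self-adjoint, trace-free and commutes with $\h^\perp$, then $\im S\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ If $x$ is not null, then $x\wedge V$ generates $\so(g)$.

$(ii)$ Take a basis $y_i$ of $K$ and vectors $y_i'$ with $g(y_i,y'_j)=\delta_{ij}$ and
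$g(y'_i,y'_j)=0$. Then $\sum y_i\wedge y_i'$ lies in $\h$ and acts as $1$, $0$, $-1$ on $K$,
$K^\perp/K$, $V/K^\perp$ respectively. It annihilates every parallel object, which gives the
three assertions.

$(iii)$ Let $\omega\in\h^\perp$; it must be shown that $\omega S=0$. For self-adjoint $T$, the
commutator $[S,T]$ is orthogonal to $\h^\perp$ and so lies in $\h$. Hence
$[S,[T,\omega]]=[[S,T],\omega]$ lies in $\h^\perp$, and $[S,[S,[\omega,T]]]=0$. Take
$T=X\otimes X^\flat$, so that $[\omega,T]=\omega X\odot X$, and evaluate on $(Y,Y)$. Writing
$\bl B$ for the polynomial $g(BX,Y)$ in $(X,Y)$, one finds
\begin{equation}\label{poly}
\bl{\omega S^2}\bl{\Id}-2\bl{\omega S}\bl S+\bl\omega\bl{S^2}=0 .
\end{equation}
The operator $g^{ij}\partial_{X^i}\partial_{Y^j}$ sends $\bl B\bl C$ to
$\bl{(\tr B)C+(\tr C)B+BC+CB}$. Applied to \eqref{poly}, it gives $\omega S^2=a\omega$ with
$a=-\frac1n\tr S^2$. Thus
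\[
\bl\omega\bl{S^2+a}=2\bl{\omega S}\bl S .
\]
Suppose that $\omega S\neq0$. Being skew-adjoint, it has rank at least two, so $\bl{\omega S}$
is an irreducible polynomial. It is therefore proportional to one of the factors on the left,
and this cannot be the symmetric one. So $\omega S=b\omega$ with $b\ne0$. Then $a=b^2$ and
$(S-b)^2=0$, which contradicts $\tr S=0$.
\end{proof}

The following known facts are used only in Section~\ref{s6}, where $g$ is positive definite or
Lorentz and $M$ may be taken simply connected.

\begin{enumerate}[(H1)]
\item There are an orthogonal parallel splitting $TM=V_0\oplus V_1\oplus\dots\oplus V_r$ and a
splitting $\h=\h_1\oplus\dots\oplus\h_r$ such that $\h_i\ne0$ acts only on $V_i$ and preserves
no proper non-degenerate subspace of it \cite{Wu,Bes}. By the Ambrose--Singer theorem, $\h_i$
is spanned by the values of the algebraic curvature tensors obtained by parallel transport of
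$R|_{V_i}$. By continuity, transport from a dense set of points suffices.

\item If $V_i$ is positive definite, there are two possibilities \cite{Al,Bes}. Either $\h_i$
is one of $\so(m)$ $(m\ge3)$, $\mathfrak u(m)$, $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$
$(m\ge2)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$, or it is $\so(2)$,
$\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ $(m\ge2)$ or one of the remaining isotropy algebras of
irreducible symmetric spaces. In the second case all curvature tensors with values in $\h_i$
are Einstein, and the values of the Ricci-flat ones do not span $\h_i$. Curvature tensors with
values in $\mathfrak{su}(m)$ are Ricci-flat.

\item If $V_i$ is Lorentz of dimension $m$, then either $\h_i=\so(1,m-1)$ with $m\ge3$, or
$\h_i$ preserves a null line $\R l$ and so lies in $(\R\oplus\so(m-2))\ltimes\R^{m-2}$. In the
second case the algebra $\kk$ induced on $l^\perp/\R l=\R^{m-2}$ is a Riemannian holonomy
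algebra \cite{Lei,Gal}. If also $\h_il=0$, then $\h_i=\kk\ltimes\R^{m-2}$ or $\kk$ annihilates
a non-zero vector; these are the types 2 and 4 of \cite{BI}.
\end{enumerate}

\section{Projective structure}\label{s4}

Sinyukov's equation for a self-adjoint endomorphism field $A$ is
\begin{equation}\label{sin}
\nabla_XA=X\odot\lambda,\qquad \lambda=\tfrac12\grad\tr A .
\end{equation}
The metrics projectively related to $g$ are exactly the metrics
$g'=|\det A|^{-1}g(A^{-1}\cdot,\cdot)$ with $A$ a non-degenerate solution, and $\nabla'=\nabla$
if and only if $\lambda\equiv0$. On a $g$-geodesic with affine parameter $s$, an affine
parameter for $g'$ is $\int|\det A|^{-1}ds$ \cite{Sin,KM,BM}.

Put $S=\nabla\lambda$, which is self-adjoint. The Ricci identities for $A$ and $\lambda$ are
\begin{equation}\label{ricci}
[R(\omega),A]=[S,\omega],\qquad R(X,Y)\lambda=(\nabla_XS)Y-(\nabla_YS)X .
\end{equation}
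The commutator form of the first is taken from \cite{BKM}. The idea of applying it to the kernel
of the curvature map is that of \cite[Lemma~5.1]{HL1}.

\begin{lemma}\label{hess}
If $\h\ne\so(g)$, then $S=\mu\,\Id+N$, where $\mu=\frac1n\tr S$, $\im N\subset K$,
$NK^\perp=0$ and $[N,A]=0$.
\end{lemma}

\begin{proof}
The curvature map is self-adjoint with image in $\h$, so it vanishes on $\h^\perp$. By
\eqref{ricci}, $N$ commutes with $\h^\perp$. Lemma~\ref{key}$(iii)$ gives $\im N\subset K$, and
hence $NK^\perp=0$. Finally, $\tr([A,S]\omega)=\tr(A[R(\omega),A])=0$ for all $\omega\in\so(g)$.
\end{proof}

It is also noted that if $\lambda$ and $w=\grad y$ are both parallel, then \eqref{sin} gives
\begin{equation}\label{par}
\nabla_X(Aw-y\lambda)=g(\lambda,w)X .
\end{equation}

\section{Projective structure and holonomy I: the two cases}\label{s5}

\begin{theorem}\label{structure}
Suppose that $\h\ne\so(g)$, and let $A$ be a solution of \eqref{sin}. Then one of the following
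holds on the whole of $M$:
\begin{enumerate}[\rm(I)]
\item $\nabla\lambda=c\,\Id$ for a constant $c$;
\item $K\ne0$, $\lambda$ is a section of $K$, and $AK\subset K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: $\mu$ is constant.} Let $m=\grad\mu$ and $Z\in K^\perp$. Since $\nabla N$ takes
values in $K$, the second identity in \eqref{ricci} gives
\[
g(R(X,Y)\lambda,Z)=g(m,X)g(Y,Z)-g(m,Y)g(X,Z),
\]
that is, $R(\lambda\wedge Z)=Z\wedge m$. The first identity and \eqref{alg} then give
\[
AZ\odot m=Z\odot(Am-N\lambda)\qquad(Z\in K^\perp).
\]
Suppose that $m\neq0$ on a non-empty open set. Taking $Z$ independent of $m$ and using unique
factorisation in the symmetric algebra, one gets $Am-N\lambda=\sigma m$ for a function $\sigma$.
Hence $A=\sigma\,\Id$ on $K^\perp$. As $K^\perp$ is parallel, differentiation gives
\[
d\sigma(X)Z=g(\lambda,Z)X+g(X,Z)\lambda\qquad (Z\in K^\perp).
\]
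A choice of $X$ outside the span of $Z$ and $\lambda$ shows that $g(\lambda,Z)=0$. Then
$\lambda$ is a multiple of every non-zero $Z\in K^\perp$. So $\lambda$, and with it $\mu$,
vanishes on the open set, a contradiction. Thus $\mu=c$ is constant.

If $N\equiv0$, then (I) holds. Assume from now on that $N\not\equiv0$, so that $K\ne0$. Let a
bar denote reduction modulo $K$, and let $\bar A:K\to TM/K$ be induced by $A$. Then
\begin{equation}\label{bar}
\nabla_X\bar\lambda=c\bar X,\qquad
(\nabla_X\bar A)y=g(X,y)\bar\lambda+g(\lambda,y)\bar X\quad(y\in K).
\end{equation}
If $\bar\lambda\equiv0$, then $\bar A$ is parallel. It is zero by Lemma~\ref{key}$(ii)$, and
(II) holds. It remains to exclude $\bar\lambda\not\equiv0$. In that event \eqref{bar} shows that
$\bar\lambda\ne0$ on a dense set.

\emph{Step 2: there is a section $\zeta$ of $K^*$ such that}
\begin{equation}\label{zeta}
\bar A=\bar\lambda\otimes\zeta,\qquad \nabla_X\zeta=X^\flat|_K,\qquad \lambda^\flat|_K=c\zeta .
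\end{equation}
If $c\ne0$, define $\zeta$ by the third equation. The second follows, and
$\bar A-\bar\lambda\otimes\zeta$ is parallel by \eqref{bar}, hence zero by
Lemma~\ref{key}$(ii)$. If $c=0$, then $\bar\lambda$ is parallel and nowhere zero, so
$\lambda\in K^\perp$ by the same lemma. Now $\bar A$ is parallel modulo $\R\bar\lambda$, hence
zero modulo $\R\bar\lambda$. This defines $\zeta$, and \eqref{bar} gives its derivative.

\emph{Step 3.} By \eqref{zeta}, $J=A|_K-\lambda\otimes\zeta$ is an endomorphism of $K$, and
\[
\nabla_XJ=-NX\otimes\zeta .
\]
Since $AN=NA$ takes values in $K$, one has $\bar AN=0$ and so $\zeta N=0$. Therefore $JN=NA$,
and $\zeta J^jN=0$ for all $j\ge0$. It follows that all the traces $\tr J^j$ are constant. The
characteristic polynomial $\chi$ of $J$ is thus constant.

Let $p$ be a monic polynomial with constant coefficients, of least degree $d$, such that
$\zeta\,p(J)=0$ on some non-empty open set $U$ on which $N\ne0$. (The polynomial $\chi$ has this
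property.) Differentiating and using $\zeta J^jN=0$, one finds $p(J)=0$ on $U$, so $d\ge1$. A
second differentiation gives
\[
\sum_{j=0}^{d-1}p_j(J)NX\otimes\zeta J^j=0
\]
for certain polynomials $p_j$ with $p_{d-1}=1$. Hence $\zeta,\zeta J,\dots,\zeta J^{d-1}$ are
dependent at each point of $U$. At each such point $\zeta$ is therefore annihilated by a monic
divisor of $\chi$ of degree less than $d$. There are finitely many such divisors and each
defines a closed condition, so one of them annihilates $\zeta$ on a non-empty open subset of
$U$. This contradicts the choice of $d$.
\end{proof}

In case (I) with $c\ne0$, the field $\lambda/c$ is concurrent and
$A-c^{-1}\lambda\otimes\lambda^\flat$ is parallel. If $c=0$ and $\lambda$ is not null,
\eqref{par} with $w=\lambda$ again provides a concurrent field. In summary, \emph{if
$\h\neq\so(g)$, a non-trivial projective relation requires a concurrent vector field, or a
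parallel null $\lambda$, or $K\ne0$.}

\section{Projective structure and holonomy II: Lorentz and positive definite metrics}\label{s6}

In Lorentz signature, case (II) can be integrated. The result extends the $R_9$ and $R_{14}$
metrics of \cite{HL1,HL2}. It is an instance of the normal forms of \cite{BM}, and the
analogous situation with $\lambda$ parallel is analysed in \cite{FM}.

\begin{theorem}\label{local}
Let $g$ be Lorentz and let {\rm(II)} hold. Near each point of an open dense subset of
$\{\lambda\ne0\}$, $M$ is the product of a surface with coordinates $u,v$ and Riemannian
manifolds $(B_j,h_j)$, and
\begin{equation}\label{nf}
g=2\,du\,dv+b(u)\sqrt{|v|}\,du^2+\sum_j(u-c_j)^2h_j
\end{equation}
with constants $c_j$. Here $\lambda=l:=\partial_v$, and $A$ equals $u\,\Id+2v\,l\otimes l^\flat$
on the surface and $c_j\Id$ on $TB_j$. Conversely, these data always satisfy \eqref{sin}.
\end{theorem}

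\begin{proof}
$K$ is a null line. By \eqref{sin}, $A$ induces a parallel endomorphism of the positive definite
bundle $K^\perp/K$, whose eigenvalues $c_j$ are therefore constant. If $u$ is the eigenvalue of
$A$ on $K$, then $\tr A=2u+\mathrm{const}$, and so $l:=\lambda=\grad u$. Where $u$ differs from
all the $c_j$, one has $TM=\Pi\oplus\bigoplus E_j$. Here $E_j$ is the $c_j$-eigenspace and $\Pi$
is a Lorentz plane, on which $A=u\,\Id+2v\,l\otimes l^\flat$ for some function $v$.

For a section $Y$ of $E_j$, \eqref{sin} gives
\[
\nabla_XY+(u-c_j)^{-1}g(X,Y)\,l\in E_j .
\]
So each $E_j^\perp$ is integrable with totally geodesic leaves, and $\Pi^\perp$ is integrable.
In adapted product coordinates the same formula gives
$Z\,g(Y,Y')=2(u-c_j)^{-1}du(Z)\,g(Y,Y')$ for coordinate fields $Y,Y'\in E_j$ and $Z\perp E_j$.
Hence $g=g_0+\sum(u-c_j)^2h_j$, where $g_0$ is a metric on a surface.

The $\Pi$-$\Pi$ component of \eqref{sin} gives $dv(E_j)=0$ and $dv(l)=1$. Thus $l=\partial_v$,
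$g_0=2\,du\,dv+H(u,v)\,du^2$ and $\nabla l=\frac12H_v\,l\otimes l^\flat$. On the surface,
\begin{align*}
\nabla_XA&=du(X)\Id+\big(2dv(X)+2vH_v\,du(X)\big)\,l\otimes l^\flat,\\
X\odot l&=du(X)\Id+\big(2dv(X)+H\,du(X)\big)\,l\otimes l^\flat .
\end{align*}
So \eqref{sin} holds there if and only if $2vH_v=H$, which for $v\ne0$ means
$H=b(u)\sqrt{|v|}$. For the converse, the other components of \eqref{sin} follow from the warped
product formulae
\begin{equation}\label{warp}
\nabla_XY=\nabla^{h_j}_XY-\frac{g(X,Y)}{u-c_j}\,l,\qquad
\nabla_XZ=\nabla_ZX=\frac{du(Z)}{u-c_j}\,X,
\end{equation}
where $X,Y$ are fields on $B_j$ and $Z$ is a field on another factor.
\end{proof}

\begin{theorem}\label{list}
Let $n\ge3$, and let the signature be positive definite or Lorentz. The holonomy algebras of
metrics which admit a non-trivially projectively related metric are exactly the following.
\begin{enumerate}[$(a)$]
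\item In Lorentz signature, $(\R\oplus\kk)\ltimes\R^{n-2}$, where $\kk\subset\so(n-2)$ is any
Riemannian holonomy algebra, possibly zero.
\item The sums $\h_1\oplus\dots\oplus\h_r$ $(r\ge0)$, acting as in {\rm(H1)} with $V_0$
arbitrary, in which each summand is one of
\begin{gather*}
\so(m)\ (m\ge3),\quad \mathfrak u(m)\ (m\ge2),\quad \mathfrak{su}(m)\ (m\ge3),\quad
\mathfrak{sp}(m)\ (m\ge2),\quad \mathfrak g_2,\quad \mathfrak{spin}(7),\\
\so(1,m-1)\ (m\ge3),\qquad \kk\ltimes\R^{m-2}\ (m\ge4).
\end{gather*}
In the last case $\kk\subset\so(m-2)$ is a Riemannian holonomy algebra which annihilates no
non-zero vector.
\end{enumerate}
For any other holonomy algebra, projective relatedness implies $\nabla'=\nabla$ on $M$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Pass to the universal cover, and let $A$ be a solution with
$\lambda\not\equiv0$. The algebra $\so(g)$ occurs in $(b)$, so let $\h\ne\so(g)$. If $K\ne0$, it
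is an invariant null line and $\h\supset K\wedge V=\R\ltimes\R^{n-2}$. By (H3), $\h$ is then as
in $(a)$. Let $K=0$. By Section~\ref{s5} there are two cases.

Suppose first that there is a concurrent field $\xi$. Let $\pi_i$ be the projection onto $V_i$.
Then $\xi_i=\pi_i\xi$ satisfies
\begin{equation}\label{xi}
\nabla\xi_i=\pi_i .
\end{equation}
Suppose that a Lorentz summand, say $V_1$, contains a parallel null line, locally spanned by
$l$. Then $R(X,Y)l$ is a multiple of $l$ and is orthogonal to $\xi$. The function $g(\xi,l)$
vanishes on no open set, because $\nabla\xi=\Id$. So the line bundle is flat, and $l$ may be
chosen parallel. Then $\xi\odot l$ is a solution of \eqref{sin} with $\lambda=l$.

Suppose next that $\lambda=l$ is parallel and null. It lies in the one summand $V_*$ (possibly
$V_0$) which is not positive definite. Let $V_i$, $i\ge1$, be positive definite. By \eqref{sin},
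the restriction of $\pi_iA$ to $V_*\cap l^\perp$ is parallel. Its image is annihilated by $\h_i$
and so is zero. Choose a section $l'$ of $V_*$ with $g(l,l')=1$. Then $\nabla l'$ takes values
in $V_*\cap l^\perp$, and $\xi_i=\pi_iAl'$ again satisfies \eqref{xi}.

In both cases, let $V_i$, $i\ge1$, be positive definite. By \eqref{xi}, $R(X,Y)\xi_i=0$, and
$\xi_i\ne0$ on a dense set. So $\h_i$ is spanned by the values of curvature tensors each of
which annihilates a non-zero vector. Such a tensor is Ricci-flat if it is Einstein, and this
excludes the second possibility in (H2). For $\mathfrak{su}(2)$ it would be a Ricci-flat
curvature tensor on a 3-dimensional space, hence zero. Thus $\h_i$ is in the list.

It remains to treat a Lorentz summand $V_1$ with a parallel null line. In both cases there is a
solution $A$ whose vector field $\lambda=l\in V_1$ is parallel and null. Put
$A_1=\pi_1A|_{V_1}$ and $l=\grad u$. By \eqref{ricci}, $A_1$ commutes with the curvature. By
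\eqref{par}, $A_1l-ul$ is parallel. It is a multiple of $l$, since $V_1$ has no non-null
parallel section. After adding a constant to $u$, one has $A_1l=ul$, and $A_1$ induces a
parallel self-adjoint endomorphism of $(V_1\cap l^\perp)/\R l$.

Suppose that $\kk$ annihilates a non-zero vector. Then this endomorphism has a parallel
eigenvector, with constant eigenvalue $\kappa$. The preimage of its span is a parallel plane
bundle $P\subset V_1$. On the dense set $u\neq\kappa$, $P$ is spanned by $l$ and a spacelike
eigenvector of $A_1$ with a different eigenvalue. Each $R(X,Y)$ annihilates $l$. It also
preserves the second eigenline, and so annihilates it, being skew-adjoint. Thus $P$ is flat and
$V_1$ has a spacelike parallel section, a contradiction. So $\kk$ annihilates no non-zero
vector, and $\h_1=\kk\ltimes\R^{m-2}$ by (H3).

\emph{Sufficiency.} For $(a)$, take \eqref{nf} on $u,v>0$ with $b=1$, $c_1=0$ and a single
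factor $(B,h)$ of holonomy $\kk$. The solution $A+\Id$ is non-degenerate. The line $\R l$ is
parallel and $\nabla l$ is a non-zero multiple of $l\otimes l^\flat$, so $l\wedge V\subset\h$ by
Lemma~\ref{hess}. By \eqref{warp}, the map $Y\mapsto Y/u$ identifies the pull-back of
$(TB,\nabla^h)$ with $l^\perp/\R l$. Hence $\h=(\R\oplus\kk)\ltimes\R^{n-2}$.

For $(b)$, it is enough to realise each summand by a metric with a concurrent field. The product
of such metrics and a flat one has a concurrent field $\xi$, and
$A=\Id+\varepsilon\,\xi\otimes\xi^\flat$ solves \eqref{sin} with $\lambda=\varepsilon\xi$. For
small $\varepsilon\neq0$ it is non-degenerate on a relatively compact domain large enough to
have the same holonomy algebra.

All the summands except the last are known holonomy algebras of metric cones; see \cite{Bar} and
\cite[Section~2.2]{ACL}. For the last, let $(B,h)$ be a product of closed, simply connected,
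irreducible manifolds $B_i$, chosen so that its holonomy algebra is $\kk$. These exist for every
irreducible Riemannian holonomy algebra \cite{Bes,Joy}. Put $g=2\,du\,dv+u^2h$ with $u>0$
(compare \cite{ACL}). Then $u\partial_u+v\partial_v$ is concurrent and $l$ is parallel. As
above, $\h\subset\kk\ltimes\R^{m-2}$ projects onto $\kk$.

The submodule $\h\cap\R^{m-2}$ is a sum of some of the inequivalent irreducible modules $TB_i$.
Suppose that $TB_i$ is missing. Consider the affine space of vectors $l'$ with $g(l,l')=1$,
taken modulo $l$ and the other $TB_j$. The algebra $\h$ acts on it through the reductive algebra
$\kk$, and has a fixed point because $H^1(\kk,TB_i)=0$. This gives a parallel section
$\partial_u+Z$ with $Z$ tangent to $B_i$. On a copy of $B_i$ in $\{u=1\}$, \eqref{warp} gives
$\nabla^hZ=-\Id$, which contradicts the divergence theorem. So $\h=\kk\ltimes\R^{m-2}$.
\end{proof}

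For 4-dimensional Lorentz metrics, $(a)$ consists of $R_9$ and $R_{14}$, and $(b)$ of $R_{10}$,
$R_{11}$, $R_{13}$, $R_{15}$ and the flat type. The rigidity of the other seven types is thus
recovered, without the assumption on the curvature made in \cite{HL1}.

\section{Projective structure and holonomy III: closed and complete manifolds}\label{s7}

The signature is again arbitrary.

\begin{theorem}\label{global}
Suppose that $\h\ne\so(g)$, and let $g'$ be projectively related to $g$. Then $\nabla'=\nabla$
in each of the following cases:
\begin{enumerate}[$(i)$]
\item $M$ is closed;
\item $g$ is complete and its curvature is not identically zero;
\item $g$ and $g'$ are both complete.
\end{enumerate}
\end{theorem}

Most of the work lies in excluding case (II), which is assumed until the end of
Lemma~\ref{simple}. Thus $\nabla\lambda=N$, and $A$ has constant eigenvalues on $K^\perp/K$. Put
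$L=A|_K$ and $q(t)=q(x,t)=\det(t-L_x)$. Then
\begin{equation}\label{L}
\nabla_XL=\lambda\otimes X^\flat|_K,\qquad \grad q(t)=-\adj(t-L)\lambda,\qquad
(t-A)\grad q(t)=-q(t)\lambda .
\end{equation}
In a parallel frame along a geodesic with velocity $\xi$, the first equation integrates to
\begin{equation}\label{rankone}
L(s)=L(0)+\Lambda(s)\otimes\xi^\flat|_K,\qquad \Lambda(s)\in K .
\end{equation}

Let $\mathcal E$ be the set of $z\in\C$ such that $\dim\ker(L-z)\ge2$ at some point. By
\eqref{rankone}, such a $z$ is an eigenvalue of $L$ throughout a neighbourhood of that point. As
$M$ has a countable base, \emph{$\mathcal E$ is countable}.

A pair $(x,z)\in M\times\C$ will be called \emph{regular of order $k$} if, near $x$,
\[
q(t)=(t-\rho)^kr(t)
\]
with $\rho$ and the polynomial $r$ smooth, $\rho(x)=z$, $d\rho(x)\ne0$ and $r(x,z)\ne0$. Near
such a point put $e_1=\grad\rho$, $h(t)=r(t)^{-1}\grad r(t)$ and $h=h(\rho)$. These lie in
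$K^\C$ by \eqref{L}.

\begin{lemma}\label{formulae}
Near a regular pair, $Ae_1=\rho e_1$, the vector $h$ has no component in the generalised
$\rho$-eigenspace of $L$, and
\begin{equation}\label{e1}
\lambda=ke_1+(A-\rho)h,\qquad (A-\rho)\nabla_Xe_1=g(X,e_1)(e_1-\lambda).
\end{equation}
If $k\ge2$ and $z\notin\mathcal E$, choose a local section $e_2$ of $K^\C$ with
$(A-\rho)e_2=e_1$, and put $\varphi=e_2^\flat$. Then, for $X\perp e_1$,
\begin{align}
\nabla_Xe_1&=\big((1-k)\varphi(X)-g(h,X)\big)e_1,\label{de1}\\
\nabla_Xe_2&\equiv\big((1-2k)\varphi(X)-g(h,X)\big)e_2-\varphi(X)h\pmod{e_1}.\label{de2}
\end{align}
\end{lemma}

\begin{proof}
Dividing the last equation of \eqref{L} by $(t-\rho)^{k-1}r(t)$ gives
\[
(t-A)\big(-ke_1+(t-\rho)h(t)\big)=-(t-\rho)\lambda .
\]
Hence $Ae_1=\rho e_1$ and $\lambda-ke_1=(A-t)h(t)$. So $(L-t)^{-1}(\lambda-ke_1)$ has no pole at
$t=\rho$. It follows that neither $\lambda-ke_1$ nor $h$ has a component in the generalised
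$\rho$-eigenspace. Differentiating $Ae_1=\rho e_1$ gives the second equation in \eqref{e1}.

If $k\ge2$ and $z\notin\mathcal E$, then $L$ has a single Jordan block for $\rho$, so $e_2$
exists. By \eqref{e1},
\[
\nabla_Xe_1=g(X,e_1)\big((1-k)e_2-h\big)+\beta(X)e_1
\]
for a 1-form $\beta$. The symmetry of the Hessian of $\rho$ now gives \eqref{de1}. Finally, for
$X\perp e_1$ one has $(A-\rho)\nabla_Xe_2=\nabla_Xe_1-\varphi(X)\lambda$, and \eqref{de2}
follows from \eqref{e1} and \eqref{de1}.
\end{proof}

Since the data are only smooth, a device is needed to carry regularity from one point to
another. Given $z$, let $\F=\R$ if $z$ is real and $\F=\C$ otherwise. A vector field on
$M\times\F$ will be called \emph{admissible} if it has the form
\[
(t-A)Y+W\quad(\F=\R),\qquad (t-A)(\bar t-A)Y+W\quad(\F=\C),
\]
where $Y$ is a real vector field on $M$ and $W$ a real section of $K^\perp$. A pair $(x,z)$ has
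\emph{type $k$} if, near it in $M\times\F$, $q=U\eta^k$ for smooth $\F$-valued functions $U$ and
$\eta$ such that $U\ne0$, $\eta(x,z)=0$ and $d\eta:T_xM\to\F$ is onto.

\begin{lemma}\label{flow}
\begin{enumerate}[$(i)$]
\item The flow of an admissible field preserves $t$ and multiplies $q$ by a nowhere zero smooth
function. In particular it preserves the set of pairs of type $k$.
\item Let $z\notin\mathcal E$ and $q(x,z)=0$, and let $e$ span $\ker(L_x-z)$. The values of the
admissible fields at $(x,z)$ form the space $D_x=\{X\in T_xM:g(X,e)=0\}$.
\item A pair $(x,z)$ is regular of order $k$ if and only if it has type $k$ and $z$ is a root of
$q(x,\cdot)$ of multiplicity exactly $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{L}, the derivative of $q$ along $(t-A)Y'+W$ is $-g(\lambda,Y')q$, also for
complex $Y'$.

$(ii)$ The orthogonal complement of the space of values is the kernel in $K$ of $z-A$, or of
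$(z-A)(\bar z-A)$. It is spanned by the real and imaginary parts of $e$.

$(iii)$ At a regular pair take $\eta=t-\rho$. For non-real $z$, $d\rho$ is onto because $e_1$
and $\bar e_1$ belong to different eigenvalues. Conversely, if the multiplicity is $k$, then
$|\eta(x,t)|$ is comparable to $|t-z|$. So the differential of $\eta$ in the $\F$-direction is
invertible. The zero set of $\eta$ is then a graph $t=\rho$ with $d\rho\ne0$, and $|q|$ is
comparable to $|t-\rho|^k$.
\end{proof}

\begin{lemma}\label{complete}
If $g$ is complete, there is no regular pair of order $k\ge2$.
\end{lemma}

\begin{proof}
Let $(x,z)$ be such a pair. After moving $x$ slightly, $z\notin\mathcal E$. Let $K_1$ be the sum
of the generalised eigenspaces of $L_x$ for the eigenvalues other than $z$ and $\bar z$. Choose
a real vector $\xi$ orthogonal to $K_1$ and to $e_1$, with $\varphi(\xi)=-1$. Let $\gamma$ be
the geodesic with initial velocity $\xi$. By \eqref{rankone}, $L(s)$ agrees with $L(0)$ on $K_1$
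and on $e_1(x)$. So, for all $s$, the eigenvalues on $K_1$ persist, $q(\gamma(s),z)=0$ and
$\dot\gamma(s)\in D_{\gamma(s)}$.

The set of $s$ for which $(\gamma(s),z)$ is regular of order $k$ is therefore open. For such
$s$, a count of roots gives $q(\gamma(s),\cdot)=q(x,\cdot)$. Suppose that $s_1>0$ is the first
value outside this set. By continuity, $z$ has multiplicity $k$ at $\gamma(s_1)$. The spaces
$D_{\gamma(s)}$ have constant dimension, so by Lemma~\ref{flow}$(ii)$ a short arc of
$(\gamma,z)$ around $s_1$ is an integral curve of an admissible field. By
Lemma~\ref{flow}$(i)$ and $(iii)$, $(\gamma(s_1),z)$ is regular of order $k$, a contradiction.

Thus $y(s)=\varphi(\dot\gamma(s))$, which does not depend on the choice of $e_2$, is smooth on
$[0,\infty)$. Since $q$ and $\rho$ are constant along $\gamma$, one has $g(h,\dot\gamma)=0$. Then
\eqref{de2} gives $\dot y=(1-2k)y^2$ with $y(0)=-1$. The solution is unbounded as
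$s\to1/(2k-1)$, a contradiction.
\end{proof}

\begin{lemma}\label{closed}
If $M$ is closed, there is no regular pair of order $k\ge2$.
\end{lemma}

\begin{proof}
Suppose that there is one. On a closed manifold the non-real eigenvalues of a solution of
\eqref{sin} are constant \cite[Theorem~1.12]{BM}. (Adding a multiple of $\Id$ makes any solution
non-degenerate.) So $\rho$ is real. A function without a maximum will be constructed on a
compact hypersurface.

\emph{Step 1: choice of the level.} Put $B=(t-A)^{-1}$, $P=\det(t-A)$ and
$T(t)=PB=\adj(t-A)$. By \eqref{sin},
\begin{equation}\label{dT}
\nabla_XT=-2g(B\lambda,X)T+P\,BX\odot B\lambda .
\end{equation}
So the polynomial $g(T(t)\dot\gamma,\dot\gamma)$ is constant along geodesics; these are the
integrals of \cite{MT}. Its leading coefficient is $g(\dot\gamma,\dot\gamma)$. If $T(\rho)$
vanished on an open set, $\rho$ would be constant along the non-null geodesics there, contrary
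to $d\rho\neq0$. So $T(\rho)\ne0$ on a non-empty open set.

Next, the real $z$ for which $q(\cdot,z)$ has a zero of infinite order form a null set. To see
this, cover $M$ by $O(\delta^{-n})$ balls of radius $\delta$ in an auxiliary Riemannian metric.
If such a zero lies in the ball with centre $x_i$, then $|q(x_i,z)|\le C_j\delta^j$ for each
$j$, with $C_j$ independent of $z$, $i$ and $\delta$. So $z$ lies within $O(\delta^{j/d})$ of
one of the $d=\dim K$ roots of $q(x_i,\cdot)$. Now take $j>nd$ and let $\delta\to0$.

One may therefore fix a regular pair $(x_0,z)$ of order $k$ such that $z\notin\mathcal E$,
$T(z)\ne0$ at $x_0$, and all zeros of $q(\cdot,z)$ have finite order.

\emph{Step 2: a compact hypersurface.} Let $\Sigma=\{q(\cdot,z)=0\}$ and $x\in\Sigma$. Choose
$n-1$ admissible fields whose values span $D_x$, and a curve through $x$ transverse to $D_x$,
with parameter $\tau$ vanishing at $x$. Applying the flows (at $t=z$) in succession to this
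curve gives a chart around $x$. By Lemma~\ref{flow}$(i)$, in this chart $q(\cdot,z)$ is a
nowhere zero function times a function of $\tau$. The latter has a zero of finite order, hence
an isolated zero, at $\tau=0$. So $\Sigma$ is a compact hypersurface with $T_x\Sigma=D_x$, and
nearby points of $\Sigma$ are joined by admissible flows within $\Sigma$.

Let $F$ be the component of $\Sigma$ through $x_0$. Then $(x,z)$ has type $k$ for every
$x\in F$. In particular $\grad q(z)=0$ on $F$.

\emph{Step 3: a function on $F$.} One has $B\lambda=-q^{-1}\grad q$ and
$P/q=\det(t-A|_{K^\perp})$. So, for $X=(t-A)Y+W$ with $W\in K^\perp$, \eqref{dT} becomes the
polynomial identity
\[
\nabla_XT=-2g(\lambda,Y)T-\big(\det(t-A|_{K^\perp})Y+\adj(t-A|_{K^\perp})W\big)\odot\grad q .
\]
Write $T=T(z)$ from now on. On $F$ this reads
\begin{equation}\label{TF}
\nabla_XT=-2g(\lambda,Y)T,\qquad X=(z-A)Y+W .
\end{equation}
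Hence $T$ vanishes nowhere on $F$. So $z-A$ has corank one there, $T$ is a non-zero multiple of
$e\otimes e^\flat$, and $T_xF=e^\perp=\im(z-A)$.

Let $w$ be the gradient of $\partial_t^{k-1}q|_{t=z}$. At points of $F$,
$w=k!\,U(\partial_t\eta)^{k-1}\grad\eta$. Thus $w$ is normal to $F$, hence a multiple of $e$.
By Lemma~\ref{flow}$(iii)$, it is non-zero exactly where $(x,z)$ is regular of order $k$.
Therefore
\[
w\otimes w^\flat=fT
\]
for a smooth function $f$ on $F$, and $f(x_0)\ne0$.

\emph{Step 4.} Let $|f|$ attain its maximum at $x\in F$. Then $(x,z)$ is regular, and
$w=-k!\,r(z)e_1$ on $F$ near $x$. Let $X=(z-A)Y\in T_xF$. By \eqref{de1},
$\nabla_Xw=(1-k)\varphi(X)w$. By \eqref{e1}, $g(\lambda,Y)=-k\varphi(X)-g(h,X)$. Together with
\eqref{TF} these give
\[
0=X\log|f|=-2g\big((2k-1)e_2+h,\,X\big)\qquad\text{for all }X\perp e_1 .
\]
So $(2k-1)e_2+h$ is a multiple of $e_1$. This is impossible, because by Lemma~\ref{formulae} its
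component in the generalised $z$-eigenspace is $(2k-1)e_2$.
\end{proof}

\begin{lemma}\label{simple}
If $M$ is closed or $g$ is complete, then $\lambda\equiv0$ in case {\rm(II)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}$(ii)$ it is enough to prove that $N=0$. Work at a point $x$ of the open dense
set on which the roots of $q$ have locally constant multiplicities, and each root either is
locally constant, or has non-zero differential and is not an eigenvalue of $A$ on $K^\perp/K$.
The roots $\rho_i$ of the second kind are simple, by Lemmas~\ref{complete} and~\ref{closed}.

Put $v_i=\grad\rho_i$. Then $\lambda=\grad\tr L=\sum v_i$, and \eqref{e1} shows that each
$\nabla_Xv_i$ lies in the span of the $v_j$. As $N$ is self-adjoint and commutes with $A$, it
follows that $N=\sum\nu_i\,v_i\otimes v_i^\flat$.

Fix $i$, and write $\rho=\rho_i(x)$, $v=v_i(x)$. Choose $Z\in T_x^\C M$ with $g(Z,v)=1$ and
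orthogonal to the other generalised eigenspaces of $L$. Then $(A-\rho)Z\in K^\perp$. Since
$A-\rho$ is invertible on $K^\perp/K$, one may arrange that $(A-\rho)Z\in K$. Note that
$g(Z,\lambda)=1$.

Let $\xi=\tau v$ with $\tau\in\R$ if $\rho$ is real, and $\xi=\tau v+\bar\tau\bar v$ with
$\tau\in\C$ otherwise. The geodesic with initial velocity $\xi$ is defined for all $s$, even
when $M$ is only assumed closed. Indeed, $\xi=p(L)\lambda$ at $x$ for a real polynomial $p$. Both
$L$ and $\lambda$ are parallel in the directions of $K$, so the integral curves of the global
field $p(L)\lambda$ are geodesics.

Extend $v$ and $Z$ by parallel transport along this geodesic. In a parallel frame, $L$ and
$\lambda$ are constant and $A(s)=A(0)+s\,\xi\odot\lambda$. So $(A-\rho)Z$ remains in $K$, and
\[
\varepsilon(s):=g\big((A-\rho)Z,Z\big)=\varepsilon(0)+2\tau s .
\]
Also $(A-\rho)NZ=N(A-\rho)Z=0$, so $NZ=\nu(s)v$ with $\nu(0)=\nu_i(x)$.

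Let $\Omega=R(\xi,Z)$. By \eqref{ricci}, $[\Omega,A]=-\nu\,\xi\odot v$. This vanishes on $K$, so
$\Omega|_K$ commutes with $L$. Hence $g(\Omega y,Z)=\theta\,g(y,Z)$ for all $y\in K^\C$ and some
function $\theta(s)$. Evaluating the commutator on $(Z,Z)$ gives
\[
-2\tau\nu=2g\big(\Omega(A-\rho)Z,Z\big)=2\theta\varepsilon .
\]
Since $(\nabla_ZN)\xi=0$, the second identity in \eqref{ricci} gives
$\theta=g(\Omega\lambda,Z)=\dot\nu$. So $\varepsilon\dot\nu=-\tau\nu$, and $\varepsilon\nu^2$ is
constant. If $\varepsilon(0)=0$, the choice $\tau=1$ gives $\nu(0)=0$. Otherwise choose
$\tau=-\varepsilon(0)/2$. Then $\varepsilon(1)=0$, and again $\nu(0)=0$. Thus $N=0$ on a dense
set, and so on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $A$ be the solution corresponding to $g'$. By Theorem~\ref{structure} and
Lemma~\ref{simple}, one may assume that $\nabla\lambda=c\,\Id$. The remaining arguments are of
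the kind used in \cite{KM,MM}.

$(i)$ The divergence of $\lambda$ is $nc$, so $c=0$. The parallel field $\lambda$ vanishes at a
maximum of $\tr A$, and hence everywhere.

$(ii)$ Pass to the universal cover. It has no concurrent field $\xi$. For such a field
$R(X,Y)\xi=0$, and the second Bianchi identity gives $\nabla_\xi R=-2R$. Along the geodesic with
initial velocity $-\xi(x)$ one has $\xi=-(1-s)\dot\gamma$, so $(1-s)^2R$ is parallel. Setting
$s=1$ would give $R(x)=0$ for every $x$.

Hence $c=0$, and \eqref{par} shows that $g(\lambda,w)=0$ for every parallel field $w$. It also
shows that the bundle spanned by the parallel fields is $A$-invariant. This bundle contains
$\psi=A^{-1}\lambda$, so $g(\lambda,\psi)=0$. By \eqref{sin}, $\nabla_X\psi=-g(X,\psi)\psi$, and
the function $\sigma=|\det A|^{1/2}$ has gradient $\sigma\psi$. So $\sigma$ has zero Hessian.
Being positive and affine along complete geodesics, it is constant. Thus $\lambda=0$.

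$(iii)$ Along a $g$-geodesic, $\det A$ is a polynomial in $s$ without real zeros. If it were not
constant it would have degree at least two, and $\int|\det A|^{-1}ds$ would converge. This
contradicts the completeness of $g'$. So $\det A$ is constant, and
$2A^{-1}\lambda=\grad\log|\det A|=0$.
\end{proof}

The round sphere shows that the hypothesis on $\h$ is needed, and Section~\ref{s6} shows that
some global hypothesis is needed. The flat exception in $(ii)$ occurs in every signature: on
$\R^n$ the solution $A_0+x\otimes x^\flat$, with $A_0$ constant, is non-degenerate whenever
$g(A_0^{-1}\cdot,\cdot)$ is positive definite.

Applying $(i)$ or $(iii)$ to the pull-back of $g$ by a projective transformation shows that
\emph{on a closed or complete manifold with $\h\ne\so(g)$, every projective transformation is
affine}. This proves the projective Lichnerowicz conjecture for such manifolds in all
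signatures. For projective vector fields on closed Lorentz manifolds, the conjecture is known
without any condition on the holonomy \cite{BMR}.

\section{Conclusions}\label{s8}

For a proper holonomy algebra, projective relatedness is governed by one parallel totally null
distribution $K$: either $\nabla\lambda$ is a constant multiple of the identity, or $\lambda$
lies in $K$. This determines the admissible Lorentz and Riemannian holonomy algebras in every
dimension $n\ge3$, and it settles the closed and the complete cases in every signature.

No explicit local list is claimed for the other signatures. The example for
Theorem~\ref{list}$(a)$ works equally well when $h$ is indefinite, so such a list would contain
a classification of all pseudo-Riemannian holonomy algebras.

\end{document}
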